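\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{times}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\def\NCSP{{\rm \#CSP}}
\def\A{{\bf A}}
\def\B{{\bf B}}
\def\cC{{\mathcal C}}
\def\id{{\rm id}}
\let\ve=\varepsilon
\let\vf=\varphi
\let\sse=\subseteq
\newcommand{\clique}{\textsc{Clique}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Approximate counting CSP on fan classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem $\NCSP(\cC,-)$ asks for the number of homomorphisms from a structure in a class $\cC$ to an arbitrary structure. A theorem of Bulatov and \v{Z}ivn\'y [ToCT'20] states that, under a standard assumption from parameterised complexity, approximating this number is no easier than computing it when $\cC$ is a recursively enumerable fan class: both tasks are tractable exactly when $\cC$ has bounded treewidth.

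We give a short proof of this theorem, by a single gap reduction from the decision version of {\clique}. The proof also covers structures with loops, which the statement allows but the original reduction does not handle.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of the Constraint Satisfaction Problem (CSP) is a pair of relational structures $\A,\B$, and its solutions are the homomorphisms from $\A$ to $\B$. In a \emph{structurally restricted} CSP, $\A$ comes from a fixed class $\cC$ and $\B$ is arbitrary. All classes in this introduction are recursively enumerable and of bounded arity, and all lower bounds rest on the usual assumptions of parameterised complexity.

The existence of a solution can be decided efficiently if and only if $\cC$ has bounded treewidth modulo homomorphic equivalence. The algorithm is due to Dalmau, Kolaitis, and Vardi~\cite{DKV}, and the lower bound to Grohe~\cite{Grohe}, who built on work with Schwentick and Segoufin~\cite{GSS}. For the counting problem $\NCSP(\cC,-)$ the criterion is the treewidth of $\cC$ itself, by results of Flum and Grohe~\cite{FG} and of Dalmau and Jonsson~\cite{DJ}.

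Approximate counting was studied by Bulatov and \v{Z}ivn\'y~\cite{BZ}. They introduced \emph{fan-grids}, which are grids with bundles of leaves attached at twelve vertices. Their theorem rules out an efficient approximation scheme for $\NCSP(\cC,-)$ whenever every fan-grid is the Gaifman graph of some member of $\cC$. If $\cC$ contains \emph{all} bounded-arity structures with these Gaifman graphs, then hardness already follows from the decision problem; this is how the bounded-arity lower bound for conjunctive queries in~\cite{FGRZ} is obtained. In the setting of~\cite{BZ}, however, the decision problem may be trivial.

\paragraph*{Our Contribution}
We give a simpler proof of the theorem of Bulatov and \v{Z}ivn\'y. The proof in~\cite{BZ} recovers an approximation to the number of $k$-cliques in a graph. To this end it equalises degrees in the target graph, balances two sizes of fans, classifies the foldings of the grid by a parity case analysis, makes $k$ divisible by four through a separate reduction, and multiplies the number of cliques to control rounding errors. None of these steps is needed here, as we only distinguish graphs with a $k$-clique from graphs without one.

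Our target graph is a grid whose vertices are blown up into cliques, with smaller cliques in three regions. One lemma shows that a folding of the grid either fixes a certain $(k\times k)$-block or sends many extra vertices into these regions. We encode the instance of {\clique} in that block, and a second lemma counts the homomorphisms.

The target is reflexive, which makes the passage from graphs to structures immediate and also closes a gap. The translation in~\cite[Section~4.3]{BZ} needs the homomorphisms from $\A$ to $\B$ to be those between the loopless Gaifman graphs. This fails if $\A$ is, say, a fan-grid with a loop at every vertex: $\B$ then has loops too, and the parity argument no longer applies.

Several ingredients are borrowed. Using fans to force vertices onto targets of high degree is the idea of~\cite{BZ}. Encoding cliques in grids goes back to~\cite{GSS,Grohe}, and we use the $(k\times k)$ version known from Marx's \textsc{Grid Tiling} problem, see~\cite[Theorem~3.2]{CM}. In other settings, Chen, Grohe, and Lin~\cite{CGL} exploit the rigidity of a grid with a few pinned vertices, and Carbonnel, Romero, and \v{Z}ivn\'y~\cite{CRZ} use costs to stop a grid from folding.

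\section{Preliminaries}
\label{sec:preliminaries}

We write $[n]$ for $\{1,\ldots,n\}$.

\subsection{Relational Structures and Homomorphisms}

A \emph{structure} $\A$ over a finite signature $\tau$ has a finite universe $A$ and, for each $R\in\tau$, a relation $R^\A$ on $A$ of the arity of $R$. Its size $\|\A\|$ is $|\tau|+|A|$ plus the total length of its tuples. A \emph{homomorphism} from $\A$ to $\B$ is a map $A\to B$ that takes each $R^\A$ into $R^\B$, and $\hom(\A,\B)$ denotes the number of such maps. A class has \emph{bounded arity} if one constant bounds the arities of all relations of its members.

Graphs are undirected. They have no loops unless called \emph{reflexive}, in which case every vertex is adjacent to itself and counts as its own neighbour.

\subsection{Treewidth and Grids}

The \emph{Gaifman graph} $G(\A)$ joins two distinct elements of $A$ if they occur together in a tuple of some relation. The treewidth of $\A$ is that of $G(\A)$; we will not need the definition of treewidth itself.

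The $(s\times r)$-\emph{grid} has vertex set $[s]\times[r]$, where $(i,j)$ lies in row $i$ and column $j$, and consecutive vertices in a row or a column are adjacent. Its distance function is $|i-i'|+|j-j'|$. A map from a grid to itself is \emph{non-expanding} if it sends adjacent vertices to equal or adjacent vertices. Such a map increases no distance. Since a segment of a row or column is the only shortest path between its ends, we have the following.

\begin{observation}\label{obs:segment}
If a non-expanding map fixes two vertices in the same row or column, then it fixes every vertex between them.
\end{observation}

\section{Counting CSP}

\subsection{Exact Counting CSP}

Each class $\cC$ of structures defines a counting problem.

\begin{description}\setlength{\itemsep}{-0.5ex}
\item[Name:] $\NCSP(\cC,-)$
\item[Input:] $\A\in\cC$ and a structure $\B$ with the signature of $\A$.
\item[Output:] $\hom(\A,\B)$.
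\end{description}

With $\|\A\|$ as the parameter, it is called $p$-$\NCSP(\cC,-)$. As in~\cite{BZ}, the tractable case comes from the standard dynamic programming algorithm.

\begin{theorem}[\cite{FG}, see also \cite{DJ}]\label{thm:easy}
If $\cC$ has bounded arity and bounded treewidth, then $\NCSP(\cC,-)$ can be solved in polynomial time.
\end{theorem}

\subsection{Approximate Counting CSP}

A \emph{randomised approximation scheme} receives an instance with answer $M$ and a tolerance $\ve\in(0,1)$. With probability at least $3/4$ it returns a number $M'$ with $|M'-M|\le\ve M$. It is an \emph{FPRAS} if its running time is polynomial in the instance size and $1/\ve$. It is an \emph{FPTRAS}~\cite{AR} if its running time is bounded by such a polynomial times a computable function of the parameter.

We reduce from the following W[1]-complete problem~\cite{DF}.

\begin{description}\setlength{\itemsep}{-0.5ex}
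\item[Name:] $p$-\clique
\item[Input:] A graph $G$ and a positive integer $k$.
\item[Parameter:] $k$.
\item[Output:] Whether $G$ has $k$ pairwise adjacent vertices.
\end{description}

If FPT $\ne$ W[1] under randomised parameterised reductions, then no randomised fixed-parameter algorithm decides $p$-{\clique} with error probability at most $1/4$.\footnote{Allowing two-sided error makes no difference. After amplification, one can delete vertices for as long as a $k$-clique is still reported, and then check that what remains is a $k$-clique.}

\subsection{Main Result}

For $s,r\ge8$ and $\ell_1,\ell_2\ge1$, the \emph{fan-grid} $L(s,r,\ell_1,\ell_2)$ is obtained from the $(s\times r)$-grid by attaching $\ell_1$ new leaves to each of the four corners and $\ell_2$ new leaves to each of
\[
(1,3),\ (3,1),\ (1,r-3),\ (4,r),\quad (s,3),\ (s-2,1),\ (s,r-3),\ (s-3,r).
\]
A class $\cC$ of bounded arity is a \emph{fan class} if it has bounded treewidth, or if every fan-grid is the Gaifman graph of a member of $\cC$.

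\begin{theorem}[Bulatov and \v{Z}ivn\'y~\cite{BZ}]\label{thm:main}
Suppose that FPT $\ne$ W[1] under randomised parameterised reductions. For every recursively enumerable fan class $\cC$ of bounded arity, the following conditions are equivalent:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item $\NCSP(\cC,-)$ has a polynomial-time algorithm.
\item $\NCSP(\cC,-)$ has an FPRAS.
\item $p$-$\NCSP(\cC,-)$ has an FPTRAS.
\item The treewidth of $\cC$ is bounded.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:reduction}

The substance of the theorem is the implication (3) $\Rightarrow$ (4). Fix an instance $G=(V,E)$, $k$ of $p$-{\clique} with $n=|V|\ge1$. Section~\ref{sec:construction} defines a fan-grid $L$, depending only on $k$, and a reflexive graph $H$. Section~\ref{sec:weights} shows that a rough estimate of $\hom(L,H)$ tells us whether $G$ has a $k$-clique. Section~\ref{sec:pieces} transfers this to $\cC$.

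\subsection{Construction}
\label{sec:construction}

Set
\[
g=9k^2+55,\qquad q=6kg,\qquad r=6q.
\]
Let $\Gamma$ be the $(r\times r)$-grid, whose vertices we call \emph{cells}. It will be the upper half of the grid of $L$. The cells that carry fans form the set $F=F_1\cup F_2$, where
\[
F_1=\{(1,1),(1,3),(3,1)\},\qquad F_2=\{(1,r),(1,r-3),(4,r)\}.
\]
For $a\in\{1,2\}$ and $t\in\{q,2q\}$, let $T_a(t)$ be the set of cells at distance at most $t-4$ from $F_a$. Outside the $(3\times3)$-block at the respective corner, the distance from $(i,j)$ to $F_1$ is $i+j-4$, and to $F_2$ it is $i+r-j-4$. So these sets are the corner triangles $T_1(t)=\{(i,j)\mid i+j\le t\}$ and $T_2(t)=\{(i,j)\mid i+r-j\le t\}$, and
\begin{equation}\label{eq:sizes}
|T_1(t)|=\binom t2,\qquad |T_2(t)|=\binom{t+1}2.
\end{equation}
This difference in size is what will tell left from right.

\paragraph*{Costs.}
Let $P=\{(1,j)\mid |j-3q|\le2g\}$, a segment in the middle of the first row. The three regions are
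\[
X=T_1(q),\qquad Y=T_2(2q),\qquad Z=\{x\mid x\text{ is at distance less than $k$ from }P\}.
\]
They occupy disjoint sets of columns. As $Z$ meets $k$ rows and at most $5g$ columns,
\begin{equation}\label{eq:Z}
|Z|+g\le q.
\end{equation}
The \emph{cost} $c(x)$ of a cell is $4$ on $X$, $1$ on $Y\cup Z$, and $0$ elsewhere. The cost of a map $f:\Gamma\to\Gamma$ is $c(f)=\sum_{x}c(f(x))$. In particular, $c(\id)=4|X|+|Y|+|Z|$. Put
\[
\ell=c(\id)+g,\qquad L=L(2r,r,\ell,\ell).
\]

\paragraph*{The graph $H$.}
Let $D=(2r^2)^{r^2}6^{6\ell}$, a number depending only on $k$, and let $N=2Dn^2$. We encode $G$ in the block $Q=\{(i,3q+j)\mid i,j\in[k]\}$. Take disjoint sets $H_x$, one for each cell $x$, as follows.
\begin{itemize}\setlength{\itemsep}{0pt}
\item For $x=(i,3q+j)\in Q$, the set $H_x$ is a copy of $\{(v,v)\mid v\in V\}$ if $i=j$, and of $\{(u,v)\mid uv\in E\}$ if $i\ne j$.
\item For $x\in F$, the set $H_x$ is a single vertex.
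\item For every other $x$, the set $H_x$ has $N^{9-c(x)}$ vertices.
\end{itemize}
Thus $|H_x|\le N^{9-c(x)}$ for all $x$. Whenever $x$ and $y$ are equal or adjacent, join all of $H_x$ to all of $H_y$, with one restriction: for $x,y\in Q$, an edge between $(u,v)\in H_x$ and $(u',v')\in H_y$ requires $u=u'$ if $x,y$ share a row, and $v=v'$ if they share a column. Finally, for each $x\in F$, attach $N^{10}$ new \emph{pendant} vertices, each with a loop, to the vertex of $H_x$.

The resulting graph $H$ is reflexive. We say that the vertices of $H_x$, and any pendant vertices attached to them, lie \emph{over} $x$.

\subsection{Weights of Homomorphisms}
\label{sec:weights}

We first show that a cheap map which respects the fans cannot move $Q$.

\begin{lemma}\label{lem:rigid}
Let $f:\Gamma\to\Gamma$ be non-expanding, with $f(F)\sse F$ and $c(f)<c(\id)+g$. Then $f$ fixes every cell of $Q$.
\end{lemma}

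\begin{proof}
The sets $F_1$ and $F_2$ have diameter at most $6$ and are at distance $r-6>6$. Hence $f$ maps each $F_a$ into a single $F_b$, and consequently maps $T_a(t)$ into $T_b(t)$. The cells of $T_a(2q)$ therefore contribute to $c(f)$ at least $4|T_a(q)|$ if $b=1$, and at least $|T_a(2q)|$ if $b=2$. By~(\ref{eq:sizes}), these lower bounds are
\[
\begin{array}{c|ll}
 & b=1 & b=2\\ \hline
a=1 & 2q^2-2q=4|X| & 2q^2-q=4|X|+q\\
a=2 & 2q^2+2q=|Y|+q\qquad & 2q^2+q=|Y|.
\end{array}
\]
The sets $T_1(2q)$ and $T_2(2q)$ are disjoint. If $b\ne a$ for some $a$, then~(\ref{eq:Z}) gives $c(f)\ge4|X|+|Y|+q\ge c(\id)+g$, a contradiction. So $f(F_1)\sse F_1$ and $f(F_2)\sse F_2$.

The only pair in $F_1\times F_2$ at distance at most $r-6$ is $(1,3),(1,r-3)$. Thus $f$ fixes these two cells, and by Observation~\ref{obs:segment} it fixes every cell of $P$. It follows that $f$ maps each of $X,Y,Z$ into itself, which already accounts for a cost of $c(\id)$. Hence fewer than $g$ cells outside $X\cup Y\cup Z$ are mapped into $Z$.

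Consider the cells $y_j=(k+1,j)$ with $|j-3q|<2g$, all of which lie outside $X\cup Y\cup Z$. Since $(1,j)$ is fixed, $f(y_j)$ is within distance $k$ of $(1,j)$. Every such cell other than $y_j$ is within distance $k-1$ of $(1,j-1)$, $(1,j)$, or $(1,j+1)$, and so lies in $Z$. Therefore $f$ moves fewer than $g$ of the cells $y_j$. In particular, it fixes one with $3q-g<j\le3q$ and one with $3q+g\le j<3q+2g$. By Observation~\ref{obs:segment} it fixes $y_{3q+1},\ldots,y_{3q+k}$. Each cell of $Q$ lies in a column between one of these cells and a cell of $P$, so it is fixed as well.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $m=9r^2+59\ell$. If $G$ has a $k$-clique then $\hom(L,H)\ge N^{2m+2}$. Otherwise $\hom(L,H)\le\frac14N^{2m+2}$.
\end{lemma}

\begin{proof}
Let $L'$ be $\Gamma$ with $\ell$ leaves attached to each of the six cells of $F$. The fan-grid $L$ is symmetric under $(i,j)\mapsto(2r+1-i,j)$. It thus consists of two copies of $L'$, with edges between corresponding cells of their last rows.

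\medskip\noindent
{\sc Case 1.} $G$ has a clique $v_1,\ldots,v_k$.

\smallskip
Send $(i,3q+j)\in Q$ to its copy of $(v_i,v_j)$, send every other cell $x$ to any vertex of $H_x$, and send each leaf attached to $x\in F$ to any pendant vertex over $x$. Every such map is a homomorphism from $L'$ to $H$, and their number is
\[
N^{60\ell}\prod_{x\notin Q\cup F}N^{9-c(x)}\ \ge\ N^{60\ell+9(r^2-k^2-6)-c(\id)}\ =\ N^{m+1}.
\]
For $x$ in the last row, $H_x$ is a reflexive clique. So any two of these maps combine into a homomorphism from $L$, and $\hom(L,H)\ge N^{2m+2}$.

\medskip\noindent
{\sc Case 2.} $G$ has no $k$-clique.

\smallskip
The \emph{projection} of a homomorphism $\vf:L'\to H$ is the map $f:\Gamma\to\Gamma$ such that $\vf(x)$ lies over $f(x)$. It is non-expanding. Fix a projection $f$, and call the number of homomorphisms with this projection its \emph{weight}.

If $f$ fixed every cell of $Q$, then the restriction on the edges of $H$ would give $\vf(i,3q+j)=(u_i,v_j)$ for some $u_1,\ldots,u_k,v_1,\ldots,v_k\in V$. By the definition of the sets $H_x$, we would have $u_i=v_i$ for all $i$ and $u_iv_j\in E$ for $i\ne j$, which is a $k$-clique. Hence, by Lemma~\ref{lem:rigid},
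\begin{equation}\label{eq:bad}
c(f)\ge\ell\qquad\text{or}\qquad f(F)\not\sse F.
\end{equation}

To bound the weight, we first choose the images of the cells. For any cells $x,y$, the number of ordered pairs of adjacent vertices of $H$, the first over $x$ and the second over $y$, is at most
\[
|H_x|\,|H_y|+3N^{10}\le4N^{18-c(x)-c(y)}.
\]
Here $3N^{10}$ covers the pairs with a pendant vertex, and the inequality uses $c\le4$. Since $r$ is even, $\Gamma$ has a perfect matching. Multiplying over its $r^2/2$ edges, we find at most $2^{r^2}N^{9r^2-c(f)}$ choices for the restriction of $\vf$ to $\Gamma$.

Next we choose the images of the leaves. Every vertex of $H$ has at most $6N^{10}$ neighbours, and at most $5N^9$ unless it lies over $F$. This leaves at most $6^{6\ell}N^{60\ell}$ choices, and at most $6^{6\ell}N^{59\ell}$ if $f(F)\not\sse F$.

Under either alternative in~(\ref{eq:bad}), the weight of $f$ is thus at most $2^{r^2}6^{6\ell}N^m$. There are at most $(r^2)^{r^2}$ projections, so $\hom(L',H)\le DN^m\le\frac12N^{m+1}$. Finally, $\hom(L,H)\le\hom(L',H)^2$.
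\end{proof}

\subsection{Putting the Pieces Together}
\label{sec:pieces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:easy} gives (4) $\Rightarrow$ (1), and (1) $\Rightarrow$ (2) $\Rightarrow$ (3) holds by definition. Suppose that (3) holds and (4) fails. We show how to decide $p$-\clique.

Given $G$ and $k$, construct $L$ and $H$. Enumerate $\cC$ until a structure $\A$ appears whose Gaifman graph is isomorphic to $L$. One exists because $\cC$ is a fan class of unbounded treewidth. Both $\|\A\|$ and the time spent finding $\A$ are computable functions of $k$.

Let $\B$ have the signature of $\A$ and the vertex set of $H$ as its universe. Let $R^\B$ consist of all tuples, of the arity of $R$, whose entries are pairwise adjacent in $H$. As $H$ is reflexive, a map is a homomorphism from $\A$ to $\B$ exactly when it sends any two distinct elements of a common tuple to adjacent vertices. Hence $\hom(\A,\B)=\hom(L,H)$. The graph $H$ has at most $r^2N^9+6N^{10}$ vertices and the arity is bounded, so $\B$ can be built in time $h(k)\,n^{O(1)}$ for a computable function $h$.

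Run the FPTRAS on $\A,\B$ with $\ve=1/2$, and accept if its output is at least $\frac12N^{2m+2}$. By Lemma~\ref{lem:gap}, with probability at least $3/4$ the output reaches this threshold when $G$ has a $k$-clique, and is at most $\frac38N^{2m+2}$ when it has none. This is a randomised fixed-parameter algorithm for $p$-\clique, contrary to the assumption.
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

The proof uses only the fan-grids $L(2r,r,\ell,\ell)$, in which all fans have the same size. The fans serve only to force $f(F)\sse F$, and the costs do the rest. The argument does rely on the asymmetry~(\ref{eq:sizes}) between the two sides of a fan-grid. It therefore does not settle the question, raised in~\cite{BZ}, of whether Theorem~\ref{thm:main} extends to all recursively enumerable classes of bounded arity.

\begin{thebibliography}{99}

\bibitem{AR}
V.~Arvind and V.~Raman.
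Approximation algorithms for some parameterized counting problems.
In \emph{Proc.\ ISAAC}, 2002.

\bibitem{BZ}
A.~A. Bulatov and S.~\v{Z}ivn\'y.
Approximate counting CSP seen from the other side.
\emph{ACM Trans.\ Comput.\ Theory}, 12(2), 2020. arXiv:1907.07922.

\bibitem{CRZ}
C.~Carbonnel, M.~Romero, and S.~\v{Z}ivn\'y.
The complexity of general-valued CSPs seen from the other side.
In \emph{Proc.\ FOCS}, 2018. arXiv:1710.03148.

\bibitem{CGL}
Y.~Chen, M.~Grohe, and B.~Lin.
The hardness of embedding grids and walls.
In \emph{Proc.\ WG}, 2017. arXiv:1703.06423.

\bibitem{CM}
R.~Curticapean and D.~Marx.
Complexity of counting subgraphs: only the boundedness of the vertex-cover number counts.
In \emph{Proc.\ FOCS}, 2014. arXiv:1407.2929.

\bibitem{DJ}
V.~Dalmau and P.~Jonsson.
The complexity of counting homomorphisms seen from the other side.
\emph{Theoret.\ Comput.\ Sci.}, 329:315--323, 2004.

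\bibitem{DKV}
V.~Dalmau, Ph.~G. Kolaitis, and M.~Y. Vardi.
Constraint satisfaction, bounded treewidth, and finite-variable logics.
In \emph{Proc.\ CP}, 2002.

\bibitem{DF}
R.~G. Downey and M.~R. Fellows.
Fixed-parameter tractability and completeness II: On completeness for W[1].
\emph{Theoret.\ Comput.\ Sci.}, 141:109--131, 1995.

\bibitem{FG}
J.~Flum and M.~Grohe.
The parameterized complexity of counting problems.
In \emph{Proc.\ FOCS}, 2002. Journal version: \emph{SIAM J.\ Comput.}, 33(4):892--922, 2004.

\bibitem{FGRZ}
J.~Focke, L.~A. Goldberg, M.~Roth, and S.~\v{Z}ivn\'y.
Approximately counting answers to conjunctive queries with disequalities and negations.
\emph{ACM Trans.\ Algorithms}, 21(1):8:1--8:29, 2025.

\bibitem{Grohe}
M.~Grohe.
The complexity of homomorphism and constraint satisfaction problems seen from the other side.
\emph{J.\ ACM}, 54(1), 2007.

\bibitem{GSS}
M.~Grohe, T.~Schwentick, and L.~Segoufin.
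When is the evaluation of conjunctive queries tractable?
In \emph{Proc.\ STOC}, 2001.

\end{thebibliography}

\end{document}
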